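\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[safe]{tipa}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\shape}{\mathord{\text{\normalfont\textesh}}}
\newcommand{\hq}{\!\sslash\!}
\newcommand{\step}[1]{\text{\small #1}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
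\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclification of Orbifolds by Unwinding the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-elliptic cohomology is the K-theory of the extended inertia orbifold of Ganter, Rezk and Huan. A theorem of Sati and Schreiber identifies this orbifold with the homotopy quotient of the inertia stack by rotation of loops. Their proof compares two simplicial Borel constructions in components.

We give a short proof of the same theorem, for all discrete groups acting on diffeological spaces. The extended centralizer groups split when pulled back along $\RR\to\RR/\ZZ$. By adjunction, this splitting is the comparison map, and on the fiber over the base point it is the classical decomposition of the inertia stack. No resolutions are needed, and the rotation action is never computed.
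\end{abstract}

\tableofcontents

\section{Introduction and Overview}

\noindent{\bf Two ways of rotating constant loops.}
Let a discrete group $G$ act on a manifold or diffeological space $X$. The inertia stack of $\cX=X\hq G$ is a disjoint union of the quotients $X^g\hq C_g$ of fixed loci by centralizers. To let the circle $\TT=\RR/\ZZ$ rotate its loops, one may enlarge each $C_g$ by a one-parameter group which arrives at $g$ after a full turn. This gives groups $\Lambda_g$ and the orbifold $\coprod_{[g]}X^g\hq\Lambda_g$ underlying quasi-elliptic cohomology. The construction was developed by Ganter \cite{Ganter07,Ganter13}, Rezk and Huan \cite{Huan18}, and as in \cite{SS24} we label it ``GRH''.

Alternatively, one may note that the inertia stack is the stack of maps out of the shape $\shape\TT\simeq\B\ZZ$ of the circle. As such it has a canonical $\TT$-action, and one may take the homotopy quotient. The main theorem of Sati and Schreiber \cite[Thm.~2.3]{SS24}, restated as Thm.~\ref{Main} below, says that the two constructions agree.

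\lead{The existing proof.}
To our knowledge, the argument in \cite[\S 2.3]{SS24} is the only proof in the literature. It resolves $\TT$ and $\Lambda_g$ by simplicial groups, computes the co-free simplicial action of $\B\ZZ$ on the inertia groupoid, and presents both sides as simplicial Borel constructions. A map between these is written down and checked against two pages of face and degeneracy maps. A Quillen equivalence for simplicial group actions then shows that the resulting square is a homotopy pullback.

\lead{Unwinding the circle.}
The abstract quotient is defined by a right adjoint, so one can map into it without having a model for it. Concretely, a map over $\B\TT$ from a stack $\cY$ to this quotient is the same as a plain map
\[
  \cY\times_{\B\TT}\B\RR\longrightarrow\cX .
\]
For the GRH orbifold such a map is at hand, because the extension $C_g\to\Lambda_g\to\TT$ splits over the real line:
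\[
  \Lambda_g\times_{\TT}\RR\;\cong\;C_g\times\RR\longrightarrow C_g\subset G .
\]
Whether a map over $\B\TT$ is an equivalence can be tested on the fiber over the base point. There the circle action has been forgotten, and what remains is the usual decomposition of the inertia stack. This is the whole proof. Its only calculation is the one-line formula \eqref{Splitting}.

\lead{Relation to earlier work.}
The theorem and its formulation by base change are due to \cite{SS24}. The adjunction we use is their reduction/oxidation adjunction, which goes back to \cite[\S 2.2]{BSS19}. The two auxiliary Lemmas \ref{ShapeUnit} and \ref{Inertia} are well known (cf.\ \cite[\S 2]{SS24}, and \cite{LU04} for inertia), and we include their proofs. For bare homotopy types and $X=\ast$, the analysis of the rotation quotient by conjugacy classes goes back to Burghelea \cite{Burghelea85}. Stoffel \cite[\S 3]{Stoffel} lets the circle act on inertia stacks through $\RR\hq\ZZ\to\ast\hq\ZZ$ and constructs equivariant maps by descent from the universal cover. The description of equivariant inertia by maps out of $\B\RR$ is close to this, and we claim no novelty for it. What is offered here is the observation that this description and the splitting above suffice to prove the theorem.

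No lemma of \cite{SS24} is used. The further results of that article, on transgression and on equivariant Cohomotopy, are not treated here.

\lead{Outline.}

\noindent In \S\ref{SecGRH} and \S\ref{SecCyc} we recall the two constructions and state the theorem.

\noindent In \S\ref{SecProof} we prove it.

\noindent In \S\ref{SecBackground} we state the general facts about $\infty$-stacks that the proof uses.

\section{Cyclic inertia orbifolds}

We work in the $\infty$-topos $\HH$ of smooth $\infty$-groupoids, that is, of $\infty$-stacks on the site of Cartesian spaces $U$. We write $\HH(-,-)$ for its hom-$\infty$-groupoids, $\Map(-,-)$ for its mapping stacks, and $\shape$ for its shape modality (Fact \ref{Shape}).

\subsection{The GRH orbifold}\label{SecGRH}

\begin{notation}[The line and the circle]
Let $\RR$ be the sheaf of smooth real functions, or else the sheaf of continuous real functions, and put $\TT=\RR/\ZZ$. These are the two versions of the cohesive circle $S^1_{\mathrm{coh}}$ admitted in \cite{SS24}, and the proof is the same for both. Cartesian spaces are connected and simply connected, so each $U$ gives an exact sequence
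\begin{equation}\label{Exact}
  0\to\ZZ\to\RR(U)\to\TT(U)\to0 .
\end{equation}
\end{notation}

\begin{notation}[Extended centralizers and extended inertia]
Let $G$ be any discrete group, acting from the left on a diffeological space $X$ (any sheaf of sets will do). For $g\in G$, let $X^g$ be the fixed locus, so that $X^g(U)=X(U)^g$, and let $C_g$ be the centralizer. Put
\[
  \Lambda_g:=\frac{C_g\times\RR}{\langle(g^{-1},1)\rangle},
  \qquad\text{so that}\qquad
  \Lambda_g(U)=\frac{C_g\times\RR(U)}{\langle(g^{-1},1)\rangle},
\]
the latter because $U$ is connected and simply connected. This group acts on $X^g$ by $[h,r]\cdot x=hx$. The homomorphism $[h,r]\mapsto[r]$ gives exact sequences
\begin{equation}\label{Extension}
  1\to C_g\xrightarrow{\;h\,\mapsto\,[h,0]\;}\Lambda_g(U)\to\TT(U)\to1 .
\end{equation}
The {\it GRH inertia orbifold} of $X\hq G$ is the following stack over $\B\TT$, where $g$ runs through representatives of the conjugacy classes of $G$:
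\[
  \Lambda_{\TT}(X\hq G):=\coprod_{[g]}X^g\hq\Lambda_g\longrightarrow\B\TT .
\]
\end{notation}

\subsection{Cyclic inertia stacks}\label{SecCyc}

Actions of a group stack $K$ are identified with stacks over $\B K$. The total space is the homotopy quotient, the fiber over the base point $\pt:\ast\to\B K$ is the stack being acted on, and restriction of actions is pullback \cite{NSS15}.

Following \cite[\S 2.2]{SS24}, the {\it $K$-cyclification} of $\cX\in\HH$ is the right base change $\Cyc_K(\cX):=\pt_\ast\cX\in\HH_{/\B K}$. The {\it cyclic inertia stack} of $\cX$ is obtained from the case $K=\shape\TT$ by pulling back along the shape unit $\eta:\B\TT\to\shape\B\TT\simeq\B\shape\TT$:
\begin{equation}\label{CyclicInertia}
  \Map(\shape\TT,\cX)\hq\TT\;:=\;\eta^\ast\,\Cyc_{\shape\TT}(\cX)\;\in\;\HH_{/\B\TT}.
\end{equation}

\begin{theorem}[The GRH orbifold is the cyclic inertia stack {\cite[Thm.~2.3]{SS24}}]\label{Main}
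For every discrete group $G$ acting on a diffeological space $X$, there is an equivalence
\[
  \Lambda_\TT(X\hq G)\;\simeq\;\Map(\shape\TT,X\hq G)\hq\TT
  \qquad\text{in }\HH_{/\B\TT}.
\]
Equivalently, there is a homotopy pullback square
\[
\begin{tikzcd}[column sep=large]
  \Lambda_\TT(X\hq G)\ar[r]\ar[d]\ar[dr,phantom,"\text{\scriptsize\rm(pb)}"]
  &\Cyc_{\shape\TT}(X\hq G)\ar[d]\\
  \B\TT\ar[r,"\eta"']&\B\shape\TT .
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{Recognition} to the map constructed in Prop.~\ref{Unwinding}.
\end{proof}

\subsection{Recognizing the GRH orbifold}\label{SecProof}

For $\cY\in\HH_{/\B\TT}$, write
\[
  \cY_0:=\cY\times_{\B\TT}\ast\,,
  \qquad
  \widetilde\cY:=\cY\times_{\B\TT}\B\RR
\]
for its {\it fiber} and its {\it unwinding}. By \eqref{Exact} we have $\ast\times_{\B\TT}\B\RR\simeq\B\ZZ$. Hence the unwinding of a stack of the form $\cV\to\ast\to\B\TT$ is $\cV\times\B\ZZ$. In particular, unwinding the projection $\cY_0\to\cY$ gives a map
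\[
  j:\cY_0\times\B\ZZ\longrightarrow\widetilde\cY .
\]

\begin{lemma}[Recognition of cyclic inertia stacks]\label{Recognition}
Let $\cY\in\HH_{/\B\TT}$ and $\cX\in\HH$. Suppose that $f:\widetilde\cY\to\cX$ is a map such that the adjunct $\cY_0\to\Map(\B\ZZ,\cX)$ of $f\circ j$ is an equivalence. Then $\cY\simeq\Map(\shape\TT,\cX)\hq\TT$ over $\B\TT$.
\end{lemma}

\begin{proof}
Let $\cQ=\eta^\ast\pt_\ast\cX$ be the stack \eqref{CyclicInertia}. Naturally in $\cW\in\HH_{/\B\TT}$, we have
\begin{equation}\label{Universal}
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
  \HH_{/\B\TT}(\cW,\cQ)
  &\simeq\;\HH_{/\B\shape\TT}(\eta_!\cW,\,\pt_\ast\cX)
  &\quad\step{by $\eta_!\dashv\eta^\ast$}\\
  &\simeq\;\HH(\cW\times_{\B\shape\TT}\ast,\,\cX)
  &\quad\step{by $\pt^\ast\dashv\pt_\ast$}\\
  &\simeq\;\HH(\widetilde\cW,\,\cX)
  &\quad\step{as $\B\TT\times_{\B\shape\TT}\ast\simeq\B\RR$ (Lemma \ref{ShapeUnit}).}
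\end{array}
\end{equation}
For $\cW=(\cV\to\ast\to\B\TT)$ this reads $\HH(\cV,\cQ_0)\simeq\HH(\cV\times\B\ZZ,\cX)$. So $\cQ_0\simeq\Map(\B\ZZ,\cX)$ by the Yoneda lemma.

For $\cW=\cY$ it turns $f$ into a map $\widehat f:\cY\to\cQ$ over $\B\TT$. By naturality, the restriction of $\widehat f$ along $\cY_0\to\cY$ corresponds to $f\circ j$. In other words, the map on fibers $\widehat f_0:\cY_0\to\cQ_0\simeq\Map(\B\ZZ,\cX)$ is the adjunct of $f\circ j$. This is an equivalence by assumption, and hence so is $\widehat f$ (Fact \ref{BaseChange}).
\end{proof}

\begin{proposition}[Unwinding the GRH orbifold]\label{Unwinding}
For $\cY=\Lambda_\TT(X\hq G)$ there is a map $f:\widetilde\cY\to X\hq G$ which satisfies the assumption of Lemma \ref{Recognition}.
\end{proposition}

\begin{proof}
We work with ordinary action groupoids, naturally in a Cartesian space $U$ which we omit from the notation, and stackify at the end. By the surjections in \eqref{Exact} and \eqref{Extension}, the functors $\B\RR\to\B\TT$ and $\cY\to\B\TT$ lift morphisms. So the homotopy pullbacks in question are strict pullbacks (Fact \ref{Groupoids}):
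\[
  \cY_0=\coprod_{[g]}X^g\hq C_g\,,
  \qquad
  \widetilde\cY=\coprod_{[g]}X^g\hq(\Lambda_g\times_\TT\RR)\,,
\]
and $j$ is induced by the homomorphisms $C_g\times\ZZ\to\Lambda_g\times_\TT\RR$, $(h,n)\mapsto([h,0],n)$. Now define
\begin{equation}\label{Splitting}
  \varphi_g:\Lambda_g\times_\TT\RR\longrightarrow G\,,
  \qquad
  \big([h,r],s\big)\longmapsto h\,g^{\,r-s}.
\end{equation}
The exponent is an integer, since $r$ and $s$ have the same image in $\TT$. The value is unchanged when $(h,r)$ is replaced by $(hg^{-1},r+1)$, and $\varphi_g$ is a homomorphism because $g$ is central in $C_g$.

Since $g$ acts trivially on $X^g$, the inclusion $X^g\subset X$ is equivariant along $\varphi_g$. These inclusions therefore define $f:\widetilde\cY\to X\hq G$. On the summand indexed by $g$, the composite $f\circ j$ is given by $x\mapsto x$ and $(h,n)\mapsto hg^{-n}$. Its adjunct is an equivalence by Lemma \ref{Inertia}.
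\end{proof}

Two standard lemmas were used above. Here are their proofs.

\begin{lemma}[Fiber of the shape unit]\label{ShapeUnit}
The fiber of $\eta:\B\TT\to\B\shape\TT$ over the base point is $\B\RR\to\B\TT$.
\end{lemma}

\begin{proof}
The exact sequence \eqref{Exact} induces a fiber sequence $\B\RR\to\B\TT\xrightarrow{\beta}\B^2\ZZ$, so it suffices to identify $\beta$ with the shape unit. As $\B^2\ZZ$ is discrete, this amounts to showing that $\shape\beta$ is an equivalence.

Scalar multiplication $\RR^1_{\mathrm{smth}}\times\RR\to\RR$ is a homotopy from $0$ to the identity. Hence $\shape\RR\simeq\ast$ and $\shape\B\RR\simeq\B\shape\RR\simeq\ast$ (Fact \ref{Shape}). Pulling back the bar construction $\B^2\ZZ\simeq\varinjlim_n(\B\ZZ)^{\times n}$ along $\beta$ exhibits $\beta$ as the colimit of the projections $\B\RR\times(\B\ZZ)^{\times n}\to(\B\ZZ)^{\times n}$ (Fact \ref{BaseChange}). Since $\shape$ preserves finite products and colimits, it inverts these projections and thus inverts $\beta$.
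\end{proof}

\begin{lemma}[Decomposition of the inertia stack]\label{Inertia}
The maps $(X^g\hq C_g)\times\B\ZZ\to X\hq G$ given by $x\mapsto x$ and $(h,n)\mapsto hg^{-n}$ are adjunct to an equivalence
\[
  \coprod_{[g]}X^g\hq C_g\xrightarrow{\;\sim\;}\Map(\B\ZZ,X\hq G).
\]
\end{lemma}

\begin{proof}
The functor $\Map(\B\ZZ,-)$ is the finite limit $\cX\mapsto\cX\times_{\cX\times\cX}\cX$, so it commutes with stackification, as do coproducts (Fact \ref{Groupoids}). We may therefore evaluate at $U$ and assume that $X$ is a $G$-set.

The groupoid of functors $\B\ZZ\to X\hq G$ has as objects the pairs $(x,a)$ with $ax=x$, and as morphisms the elements $h:(x,a)\to(hx,hah^{-1})$ of $G$. Our functor sends $x\in X^g$ to $(x,g^{-1})$, and $h$ to $h$. As $g$ runs through representatives of the conjugacy classes, so does $g^{-1}$. Hence every object is isomorphic to one in the image, and there are no morphisms between the images of different summands. Finally, the morphisms $(x,g^{-1})\to(x',g^{-1})$ are exactly the $h\in C_g$ with $hx=x'$.
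\end{proof}

This completes the proof of Thm.~\ref{Main}.

\begin{remark}[Orientation]
With our conventions, the summand indexed by $g$ corresponds to the loops of holonomy $g^{-1}$. The assignment $(h,r)\mapsto(h,-r)$ induces an isomorphism $\Lambda_g\cong\Lambda_{g^{-1}}$ which covers the inversion of $\TT$ and respects the actions on $X^g=X^{g^{-1}}$. Thus reversing the direction of rotation merely relabels the summands, and the theorem holds with either convention.
\end{remark}

\appendix

\section{Appendix: Background on smooth stacks}\label{SecBackground}

These are the general results quoted in \S\ref{SecProof}. None of them concerns inertia stacks or circle actions.

\begin{fact}[Base change {\cite[Thm.~6.1.0.6, \S 6.2.3, \S 6.3.5]{Lurie09}}]\label{BaseChange}
For a map $p:A\to B$ in $\HH$, the pullback functor $p^\ast:\HH_{/B}\to\HH_{/A}$ has a left adjoint $p_!$, given by composition with $p$, and a right adjoint $p_\ast$. In particular it preserves colimits. If $p$ is an effective epimorphism, then $p^\ast$ reflects equivalences. This applies to the base point $\ast\to\B K$ of the delooping $\B K\simeq\varinjlim_nK^{\times n}$ of any group stack $K$.
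\end{fact}

\begin{fact}[Stackification of groupoids {\cite[\S 6.2.2]{Lurie09}\cite{Hollander08}}]\label{Groupoids}
Stackification, from presheaves of $\infty$-groupoids to $\HH$, preserves colimits and finite limits. In particular, the homotopy quotient $S\hq K$ of a sheaf of sets by a sheaf of groups is the stackification of the presheaf of action groupoids $U\mapsto S(U)\hq K(U)$.

A strict pullback of groupoids is a homotopy pullback as soon as one of the two given functors $p$ lifts morphisms, in the sense that every morphism out of an object $p(e)$ is the image of a morphism out of $e$.
\end{fact}

\begin{fact}[Shape {\cite[\S 4.4]{Schreiber13}}]\label{Shape}
The discrete (that is, constant) $\infty$-stacks form a reflective subcategory of $\HH$. The reflection $\shape:\HH\to\HH$ preserves colimits and finite products, and it sends the smooth line $\RR^1_{\mathrm{smth}}$ to the point. Consequently $\shape\B K\simeq\B\shape K$ for every group stack $K$, and under this equivalence the shape unit of $\B K$ is the delooping of the shape unit of $K$.
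\end{fact}

\begin{thebibliography}{BSS19}

\bibitem[BSS19]{BSS19}
V.~Braunack-Mayer, H.~Sati and U.~Schreiber,
{\it Gauge enhancement of super M-branes via parametrized stable homotopy theory},
Commun. Math. Phys. {\bf 371} (2019), 197--265.

\bibitem[Bu85]{Burghelea85}
D.~Burghelea,
{\it The cyclic homology of the group rings},
Comment. Math. Helv. {\bf 60} (1985), 354--365.

\bibitem[Ga07]{Ganter07}
N.~Ganter,
{\it Stringy power operations in Tate K-theory},
arXiv:math/0701565.

\bibitem[Ga13]{Ganter13}
N.~Ganter,
{\it Power operations in orbifold Tate K-theory},
arXiv:1301.2754.

\bibitem[Ho08]{Hollander08}
S.~Hollander,
{\it A homotopy theory for stacks},
Israel J. Math. {\bf 163} (2008), 93--124.

\bibitem[Hu18]{Huan18}
Z.~Huan,
{\it Quasi-elliptic cohomology I},
Adv. Math. {\bf 337} (2018), 107--138, arXiv:1805.06305.

\bibitem[LU04]{LU04}
E.~Lupercio and B.~Uribe,
{\it Inertia orbifolds, configuration spaces and the ghost loop space},
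Q. J. Math. {\bf 55} (2004), 185--201, arXiv:math/0210222.

\bibitem[Lu09]{Lurie09}
J.~Lurie,
{\it Higher Topos Theory},
Ann. of Math. Studies {\bf 170}, Princeton University Press, 2009.

\bibitem[NSS15]{NSS15}
T.~Nikolaus, U.~Schreiber and D.~Stevenson,
{\it Principal $\infty$-bundles: general theory},
J. Homotopy Relat. Struct. {\bf 10} (2015), 749--801.

\bibitem[SS24]{SS24}
H.~Sati and U.~Schreiber,
{\it Cyclification of orbifolds},
Commun. Math. Phys. {\bf 405} (2024), 67, arXiv:2212.13836. Numbering refers to the arXiv text.

\bibitem[Sc13]{Schreiber13}
U.~Schreiber,
{\it Differential cohomology in a cohesive $\infty$-topos},
arXiv:1310.7930.

\bibitem[St17]{Stoffel}
A.~Stoffel,
{\it Dimensional reduction and the equivariant Chern character},
arXiv:1703.00314.

\end{thebibliography}

\end{document}
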